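\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\dch}{\mathrm{dch}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\uu}{\mathfrak{u}}
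\newcommand{\ee}{\mathbf{e}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\adr}{\mathsf{a}}
\newcommand{\bdr}{\mathsf{b}}
\newcommand{\nn}{\mathsf{n}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\weight}{weight}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Der}{Der}

\begin{document}

\title[Multiple zeta values as iterated Eisenstein integrals]{A short proof that multiple zeta values are iterated Eisenstein integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Multiple zeta values, iterated Eisenstein integrals, Tate curve}

\begin{abstract}
Saad showed that a motivic multiple zeta value of weight $n$ and depth $r$ is a rational combination of motivic iterated Eisenstein integrals of length $s\leq r$, multiplied by nonnegative powers of $2\pi i$. We give a short proof. The logarithm of the vanishing cycle of the Tate curve satisfies a fixed point equation. One induction on this equation yields the length, the power of $2\pi i$, and the bound $N\leq n+r$ on the total modular weight. Saad states the last bound as $N\leq n+s$. We show separately that this form, read term by term, is false in weight $15$.
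\end{abstract}

\maketitle

\tableofcontents

\specialsection*{Introduction}

For positive integers $n_1,\dots,n_r$ with $n_r\geq 2$, the sum
\[
\zeta(n_1,\dots,n_r)=\sum_{0<m_1<\dots<m_r} m_1^{-n_1}\cdots m_r^{-n_r}
\]
is called a multiple zeta value (MZV) of \emph{weight} $n=n_1+\dots+n_r$ and \emph{depth} $r$. These numbers are iterated integrals on $X=\mathbb{P}^1\setminus\{0,1,\infty\}$, and so belong to genus zero. Saad \cite{saad} proved that all of them also occur in genus one. They can be written in terms of the regularised iterated integrals
\begin{equation}\label{integral}
\int_0^{i\infty}\G_{k_1}(\tau_1)\tau_1^{j_1}d\tau_1\cdots \G_{k_s}(\tau_s)\tau_s^{j_s}d\tau_s,\qquad 0\leq j_i\leq k_i-2,
\end{equation}
where $\G_k(\tau)=-B_k/2k+\sum_{m\geq1}\sigma_{k-1}(m)e^{2\pi i m\tau}$ is the Eisenstein series of even weight $k\geq4$. We call $s\geq 0$ the \emph{length} of \eqref{integral} and $N=k_1+\dots+k_s$ its \emph{total modular weight}.

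The purpose of this paper is to give a short proof of Saad's theorem. Like him, we prove it for motivic periods (Theorem \ref{main}). The numerical statement is as follows.

\begin{theorem*}
An MZV of weight $n$ and depth $r$ is $(2\pi i)^n$ times a rational linear combination of integrals \eqref{integral} for which
\[
\sum_i (j_i+1)\leq n\qquad\text{and}\qquad \sum_i(k_i-1-j_i)\leq r .
\]
In particular $s\leq r$, $N\leq n+r$ and $n-s-\sum j_i\geq0$.
\end{theorem*}

\subsubsection*{Examples}

The second inequality says more than $s\leq r$: in a term of length $r$, every exponent $j_i$ is maximal. For $\zeta(3)$ only one nonconstant integral is allowed, and indeed
\[
\zeta(3)=(2\pi i)^3\int_0^{i\infty}\G_4(\tau)\tau^2d\tau .
\]
After the substitution $\tau\mapsto-1/\tau$, Brown's formula for $\zeta(3,5)$ \cite[Example 7.2]{brownihara} involves a constant and the double integral of $\G_4\tau^2$ and $\G_6\tau^4$. For this integral both inequalities are equalities.

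\subsubsection*{The bound on the modular weight}

In one respect our statement is not that of \cite[Theorem 9.1]{saad}, where the bound on the modular weight reads $N\leq n+s$. If $s\leq r$ is a common bound for the lengths in the combination, this is our bound. The proof in \cite{saad}, however, takes $s$ to be the length of each individual term. We do not prove that form of the bound, because it is false (Theorem \ref{counter}):

\begin{theorem*}
Some motivic MZV of weight $15$ is not a linear combination of motivic iterated Eisenstein integrals that each satisfy $N\leq 15+s$, even if all lengths and all integer powers of $2\pi i$ are allowed.
\end{theorem*}

The argument for this bound in \cite{saad} passes from the effectivity of a sum of periods to the effectivity of each summand, which is not valid in general. The termwise bound does hold for the terms of length $r$, and for all terms when $r\leq2$ (Remark \ref{termwise}). Every other assertion of \cite[Theorem 9.1]{saad} is proved here unchanged.

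\subsubsection*{Context}

Enriquez \cite{enriquez,enriquezmzv} obtained relations between MZVs and iterated Eisenstein integrals from the modular behaviour of the elliptic KZB associator. Lochak, Matthes and Schneps \cite{lms} recovered the MZVs, modulo $2\pi i$, from their elliptic analogues. The motivic versions of \eqref{integral} are due to Brown \cite{mmv}. The opposite problem, of evaluating Eisenstein integrals in terms of MZVs, is studied by Kleinschmidt, Porkert and Schlotterer \cite{kps}.

The only earlier proof of the theorem known to us is Saad's. We use the same geometric background, which is mostly due to Hain. We also keep Saad's central observation: the modular inversion exchanges the filtration that measures weight with the one that measures depth, and the depth of an MZV is smaller than its weight.

\subsubsection*{Proof idea}

Let $\alpha$ be the vanishing cycle of the punctured Tate curve. It defines a series in two noncommuting letters $a,b$, whose logarithm $\xi$ is the conjugate of a rational series by the Drinfeld associator. A lift $\Sigma$ of the modular inversion carries $\alpha$ to a second cycle $\beta$, and a Dehn twist $e^D$ carries $\beta$ to $\beta\alpha$. Differentiating the twist gives $\xi=\beta^{-1}D\beta$, that is,
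\begin{equation}\label{introfixed}
\xi=\Sigma(e^{-\xi})\cdot D\Sigma(e^{\xi}).
\end{equation}
The coefficients of $D$ are rational, and those of $\Sigma$ are iterated Eisenstein integrals. MZVs of weight $n$ and depth $r$ appear on the left in degree $n+1$ in $a$ and degree $r$ in $b$. Since $\Sigma$ exchanges $a$ and $b$ to leading order, the right side involves in this bidegree only MZVs of weight at most $r<n$. The theorem follows by induction on $n$.

The proof in \cite{saad} computes both cycles, bounds the coefficients of one from above and of the other from below, starts an induction from Brown's formula in length one, and then treats weights by Hodge theory. Here we need no formula for $\beta$, no reduction modulo products and no evaluation of any Eisenstein integral. The bounds on the length, the modular weight and the power of $2\pi i$ all come from counting the letters $a$ and $b$.

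\subsubsection*{Coefficients}

The proof is constructive: equation \eqref{recursion} is a recursion for the linear combinations in the theorem.

\subsubsection*{Structure of the paper}

We fix notation in \S\ref{notation} and state the background results in \S\ref{background}. Equation \eqref{introfixed} is derived in \S\ref{relations}, its effect on degrees is recorded in \S\ref{filtrations}, and the induction is carried out in \S\ref{mainsection}. The counterexample is in \S\ref{countersection}, which is not used in the proof of the main theorem.

\section{Notation and conventions}\label{notation}

Paths are composed from left to right. We put $\Gamma=SL_2(\mathbb{Z})$, with its usual generators $S\colon\tau\mapsto-1/\tau$ and $T\colon\tau\mapsto\tau+1$. The space of forms of degree $l$ in $\mathsf X,\mathsf Y$ is denoted by $V_l$.

The \emph{weight} of a word in $x_0,x_1$ is its number of letters, and its \emph{depth} is its number of letters $x_1$. A word in $a,b$ has \emph{bidegree} $(c,d)$ if it has $c$ letters $a$ and $d$ letters $b$. An operator has bidegree $(c,d)$ if it adds $(c,d)$ to bidegrees. We use the same terms for the letters $\adr,\bdr$.

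An \emph{Eisenstein word} is a possibly empty word $w=\ee_{k_1,j_1}\cdots\ee_{k_s,j_s}$, with $k_i\geq4$ even and $0\leq j_i\leq k_i-2$. We put
\[
c(w)=\sum_i(j_i+1),\qquad d(w)=\sum_i(k_i-1-j_i).
\]
Thus $s\leq d(w)$ and $N=c(w)+d(w)$.

\section{Background notions}\label{background}

\subsection{Motivic periods}

Let $\cH$ be the Tannakian category of Betti and de Rham realisations, and let $\cP$ be its ring of motivic periods \cite{motivicperiods}. The Lefschetz period $\LL\in\cP^\times$ satisfies $\per\LL=2\pi i$. For $V\in\cH$ there is a comparison map $V_{\mathrm B}\to V_{\dR}\otimes\cP$, written $v\mapsto v^{\mm}$, which is compatible with morphisms and tensor products. For $V=\Q(1)$ its image is $\LL V_{\dR}$.

On $X$, let $\dch$ be the straight path from $\vec1_0$ to $-\vec1_1$, and let $\gamma_0$ be the small positive loop at $\vec 1_0$. Then \cite{dg,brownmtm}
\begin{equation}\label{dch}
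\gamma_0^{\mm}=e^{\LL x_0},\qquad \dch^{\mm}=\sum_v(-1)^{\depth v}\zeta^{\mm}(v)\,v ,
\end{equation}
where $v$ runs over the words in $x_0,x_1$. The $\zeta^{\mm}(v)$ are the motivic MZVs. The word $x_1x_0^{n_1-1}\cdots x_1x_0^{n_r-1}$ gives $\zeta(n_1,\dots,n_r)$, and $\zeta^{\mm}(x_0^n)=\zeta^{\mm}(x_1^n)=0$ for $n\geq1$.

\subsection{The canonical cocycle}\label{cocycle}

We recall the definitions of \cite[\S\S13--15]{mmv}. The relative completion $\cG$ of $\Gamma=\pi_1(\mathcal M_{1,1},\partial/\partial q)$ is an affine group scheme in $\cH$. One has $\cG^{\dR}=\cU\rtimes SL_2$, and $\uu=\Lie\cU$ is the completed free Lie algebra on the spaces
\[
(\Q\ee_k\oplus P_k)\otimes V_{k-2},\qquad k\geq4\text{ even}.
\]
Here $\ee_k$ corresponds to $\G_k$, and $P_k$ is dual to the cuspidal cohomology in weight $k$. The generators are the \emph{Eisenstein letters} $\ee_{k,j}=\ee_k\mathsf X^{k-2-j}\mathsf Y^j$ and the \emph{cuspidal letters} $\xx_j=\xx\,\mathsf X^{k-2-j}\mathsf Y^j$ for $\xx\in P_k$. We fix a splitting of the weight filtration on the de Rham fibre functor, and take the factor $SL_2$ and the generators to be compatible with it. All choices are made compatibly with the Hodge filtration $F$.

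Write $\gamma^{\mm}=(\cC_\gamma,\bar\gamma)$ for $\gamma\in\Gamma$. Then $\cC_\gamma$ is a grouplike series, and $\cC_{\gamma\gamma'}=\cC_\gamma\cdot\bar\gamma(\cC_{\gamma'})$. Since $-1$ has finite order and acts trivially on $\cU$, we have $\cC_{-1}=1$. The element $\bar S$ sends $\LL^{j+1}\ee_{k,j}$ to $\pm\LL^{k-1-j}\ee_{k,k-2-j}$.

\begin{definition}
The \emph{motivic iterated Eisenstein integral} $I(w)$ is the coefficient of the Eisenstein word $w$ in $\cC_S$.\footnote{It does not depend on the choices. The letter $\ee_{k,j}$ has Hodge degree $-j-1<0$, so conjugating $SL_2$ by $F^0\cU$ has no effect modulo cuspidal letters. Moreover, the generators of modular weight $k$ lie in $F^{1-k}$, whereas no copy of $V_{k-2}$ made of commutators of Eisenstein letters does.} We put $J(w)=\LL^{-c(w)}I(w)$.
\end{definition}

In \cite{saad}, $I(w)$ is written $\int_S^{\mm}[E_{k_1}(j_1)|\cdots|E_{k_s}(j_s)]$. The period of $J(w)$ is \eqref{integral}, up to a nonzero rational factor.

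\subsection{The Tate curve}

Let $Y$ be the punctured fibre of the universal elliptic curve above $\partial/\partial q$, based at the unit tangent vector at the puncture. It is obtained from $X(\C)$ by gluing boundary circles at $0$ and $\infty$, which become the vanishing cycle. We choose the coordinate on $X$ so that the basepoint is $-\vec1_1$; it is the inverse of the coordinate in \cite{hainkzb}. The mapping class group of $Y$ with its tangent vector is the braid group $B_3$, a central extension of $\Gamma$.

We use three standard facts. They describe the elliptic KZB connection of \cite{cee,lr} and its limit mixed Hodge structure.

\begin{enumerate}
\item[(T1)] The unipotent completion $\Pi$ of $\pi_1(Y)$ is a group scheme in $\cH$, and $\Pi^{\dR}$ is the group of grouplike series in $\adr,\bdr$. In $H_1(Y)=\Q(1)\oplus\Q(0)$, the vanishing cycle and the second standard cycle correspond to $\pm\LL\adr$ and $\pm\bdr$. The map $X(\C)\to Y$ induces a morphism of unipotent fundamental groups in $\cH$, with de Rham realisation
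\begin{equation}\label{hain}
x_0\longmapsto\frac{\ad\bdr}{e^{-\ad\bdr}-1}(\adr),\qquad x_1\longmapsto[\bdr,\adr].
\end{equation}
See \cite[\S12, \S\S16--18]{hainkzb} and \cite[\S3.3]{brownzeta}.

\item[(T2)] The relative completion of $B_3$ is $\cG\times\G_a(1)$, and its action on $\Pi$ is a morphism in $\cH$. In the de Rham realisation, $SL_2$ acts by linear substitutions, $\Lie\G_a(1)$ acts through $\Q\ad[\adr,\bdr]$, and the cuspidal letters act by zero. The letter $\ee_{k,j}$ acts by a rational multiple of $\ad(\adr\,\partial/\partial\bdr)^j(\varepsilon_k)$, where $\varepsilon_k$ is the derivation of bidegree $(1,k-1)$ with $\varepsilon_k(\bdr)=\ad(\bdr)^k(\adr)$ and $\varepsilon_k([\adr,\bdr])=0$. See \cite[Propositions 14.2 and 15.1, Theorems 15.4 and 15.7]{hainhodge} and, for the rational structure, \cite[Part 4]{hainkzb} and \cite[\S22]{umem}.

\item[(T3)] The logarithm of the Dehn twist along the vanishing cycle spans a copy of $\Q(1)$ in $\Der\Lie\Pi$. Its de Rham realisation is spanned by the residue of the connection at the cusp, which is a sum of rational derivations of bidegrees $(1,k-1)$, $k=0,2,4,\dots$. See \cite[\S12 and Part 3]{hainkzb}.
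\end{enumerate}

Of the derivation attached to $\ee_{k,j}$ we use only that it is rational of bidegree $(j+1,k-1-j)$.

\section{Relations between the modular group and the Tate curve}\label{relations}

\subsection{Two mapping classes}

Let $\alpha\in\pi_1(Y)$ be the image of $\dch^{-1}\cdot\gamma_0\cdot\dch$. It is a simple loop representing the vanishing cycle. Complete it to a standard pair of generators $\alpha,\beta$ of the fundamental group of the punctured torus, with $\beta$ homologous to plus or minus the second standard cycle. We can do this so that the Dehn twists along the two cycles, taken with a suitable common handedness, are given by the usual formulae
\[
t_\alpha\colon(\alpha,\beta)\mapsto(\alpha,\beta\alpha^{-1}),\qquad t_\beta\colon(\alpha,\beta)\mapsto(\beta\alpha,\beta).
\]
Put $\tilde S=t_\alpha t_\beta t_\alpha$ and $\tilde T=t_\alpha^{-1}$. Then $\tilde S$ lies above $\pm S\in\Gamma$, and
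\begin{equation}\label{topology}
\tilde S(\alpha)=\beta,\qquad \tilde T^{\,l}(\beta)=\beta\alpha^l\quad(l\in\mathbb Z).
\end{equation}

\subsection{Generating series}

From now on we use the letters $a=\LL\adr$ and $b=\bdr$. An operator of bidegree $(c,d)$ in $\adr,\bdr$ is $\LL^{-c}$ times the operator given by the same formula in $a,b$. Let $\phi$ be the homomorphism given by \eqref{hain} with $a,b$ in place of $\adr,\bdr$. The series $\phi(x_0)$ and $\phi(x_1)$ are rational and homogeneous of degree one in $a$, and
\begin{equation}\label{leading}
\phi(x_0)=-a+(\text{words containing }b),\qquad\phi(x_1)=ba-ab .
\end{equation}

By (T1) and \eqref{dch}, the series $\xi=\log\alpha^{\mm}$ is
\begin{equation}\label{xi}
\xi=\phi(\Phi^{-1}x_0\Phi),\qquad\text{where}\quad\Phi=\sum_v(-1)^{\depth v}\,\frac{\zeta^{\mm}(v)}{\LL^{\weight v}}\,v .
\end{equation}

By (T2), the automorphism $\Sigma$ of $\cP\langle\langle a,b\rangle\rangle$ induced by $\tilde S^{\mm}$ satisfies $\Sigma(\gamma^{\mm})=(\tilde S\gamma)^{\mm}$ for $\gamma\in\pi_1(Y)$. Taking the components of $\tilde S^{\mm}$ in $\G_a(1)$, $\cU$ and $SL_2$ in turn gives
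\begin{equation}\label{Sigma}
\Sigma=e^{\kappa\ad[a,b]}\circ\Big(\sum_wJ(w)\,\varepsilon_w\Big)\circ\iota .
\end{equation}
Here $\kappa\in\Q$, the sum is over Eisenstein words, $\varepsilon_w$ is a rational operator of bidegree $(c(w),d(w))$, and $\iota$ is the substitution $(a,b)\mapsto\pm(b,-a)$.

By (T3), $\tilde T$ acts in the same way by $e^D$, where $D$ is a sum of rational derivations of bidegrees $(1,d)$ with $d\geq-1$.

\subsection{The fixed point equation}

For $\eta\in\cP\langle\langle a,b\rangle\rangle$ without constant term, put
\[
\cF(\eta)=\Sigma(e^{-\eta})\cdot D\Sigma(e^{\eta}).
\]

\begin{proposition}\label{fixed}
We have $\cF(\xi)=\xi$.
\end{proposition}

\begin{proof}
By \eqref{topology}, $\beta^{\mm}=\Sigma(e^\xi)$ and $e^{lD}(\beta^{\mm})=\beta^{\mm}e^{l\xi}$ for every integer $l$. On both sides of the second identity, the coefficient of any word is a polynomial in $l$. Comparing the linear terms gives $D\beta^{\mm}=\beta^{\mm}\xi$.
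\end{proof}

\section{Filtrations}\label{filtrations}

\subsection{A double filtration on Eisenstein integrals}

\begin{definition}
For integers $c,d$, let $\cE_{c,d}\subseteq\cP$ be the $\Q$-span of the $J(w)$ with $c(w)\leq c$ and $d(w)\leq d$.
\end{definition}

These spaces increase with $c$ and $d$. They contain $\Q$ if $c,d\geq0$ and are zero otherwise.

\begin{lemma}\label{symmetry}
We have $\cE_{c,d}\,\cE_{c',d'}\subseteq\cE_{c+c',d+d'}$ and $\cE_{c,d}=\cE_{d,c}$.
\end{lemma}

\begin{proof}
The first statement is the shuffle product formula. For the second, $S^2=-1$ gives $\bar S(\cC_S)=\cC_S^{-1}$, and inverting a grouplike series reverses its words up to sign. Hence $J(w)=\pm J(w^*)$, where $w^*$ is obtained by reversing $w$ and replacing each $j_i$ by $k_i-2-j_i$. This operation exchanges $c(w)$ and $d(w)$.
\end{proof}

\subsection{Filtrations on series}

Let $A^n$ and $B^n$ be the ideals of $\cP\langle\langle a,b\rangle\rangle$ consisting of series whose words all have at least $n$ letters $a$, respectively $b$. Let $\cR$, $\cR_a$ and $\cR_b$ be the sets of series whose coefficients in each bidegree $(c,d)$ lie in
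\[
\cE_{c,d},\qquad\cE_{c-1,d}\qquad\text{and}\qquad\cE_{c,d-1}
\]
respectively. By Lemma \ref{symmetry}, $\cR$ is a closed subring containing $\Q\langle\langle a,b\rangle\rangle$, and $\cR_a$, $\cR_b$ are closed two-sided ideals of $\cR$.

\begin{lemma}\label{degrees}
The map $\cF$ has the following properties.
\begin{enumerate}
\item[(i)] If $\eta\in\cR_a$, then $\cF(\eta)\in\cR_a$.
\item[(ii)] If $\eta\equiv\eta'\pmod{A^{n+1}}$, then $\cF(\eta)\equiv\cF(\eta')\pmod{B^n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The symmetry in Lemma \ref{symmetry} gives $\iota(\cR_a)=\cR_b$. The other two factors of \eqref{Sigma} preserve $\cR_b$, because $J(w)\in\cE_{c(w),d(w)}$. So $\Sigma(\cR_a)\subseteq\cR_b$, and $\Sigma(e^{\pm\eta})\in1+\cR_b$.

A coefficient of $Df$ in bidegree $(c,d)$ is a rational combination of coefficients of $f$ in bidegrees $(c-1,d')$ with $d'\leq d+1$. If $f\in\cR_b$, these lie in $\cE_{c-1,d}$. So $D(\cR_b)\subseteq\cR_a$, and $\cF(\eta)\in\cR\cdot\cR_a=\cR_a$.

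(ii) We have $\Sigma(A^{n+1})\subseteq B^{n+1}$ by \eqref{Sigma}, and $D(B^{n+1})\subseteq B^n$.
\end{proof}

The next lemma recovers $\Phi$ from $\xi$. It is a variant of \cite[Lemma 3.3]{brownzeta}.

\begin{lemma}\label{injective}
The map $f\mapsto\phi([x_0,f])\bmod B^{r+1}$ is injective on the $\Q$-span of the words of weight $n$ whose depth is between $1$ and $r$. It vanishes on all other words of weight $n$.
\end{lemma}

\begin{proof}
The second statement is clear. Let $f\neq0$ be in the given span, and let $f_d$ be its nonzero part of least depth $d$. By \eqref{leading}, the part of $\phi([x_0,f])$ of degree $d$ in $b$ is $-[a,g]$, where $g=f_d(-a,ba-ab)$.

Order words lexicographically with $b>a$. For a word $v$, the largest word in $v(-a,ba-ab)$ is $v(a,ba)$, and it determines $v$. Hence $g\neq0$. Only polynomials in $a$ commute with $a$, and $d\geq1$, so $[a,g]\neq0$.
\end{proof}

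\section{MZVs and iterated Eisenstein integrals}\label{mainsection}

\begin{theorem}\label{main}
Let $v$ be a word of weight $n$ and depth $r$. Then
\[
\zeta^{\mm}(v)\in\LL^n\,\cE_{n,r}.
\]
In particular, $\zeta^{\mm}(v)$ is a $\Q$-linear combination of terms $\LL^mI(w)$, where $w$ has length $s\leq r$ and total modular weight $N\leq n+r$, and $m=n-s-\sum j_i\geq0$.
\end{theorem}

\begin{proof}
The second statement follows from the first, since $\LL^nJ(w)=\LL^{n-c(w)}I(w)$, $s\leq d(w)$ and $N=c(w)+d(w)$.

We prove the first by induction on $n$, the case $n=0$ being trivial. Let $n\geq1$. Since $\zeta^{\mm}(x_0^n)=\zeta^{\mm}(x_1^n)=0$, we may assume that $1\leq r<n$. Let $\Phi'$ and $\Phi_n$ be the parts of $\Phi$ of weight less than $n$ and equal to $n$, and put
\[
\xi'=\phi\big((\Phi')^{-1}x_0\Phi'\big).
\]
The map $\phi$ sends a word of weight $c$ and depth $d$ to a rational series in bidegrees $(c,d')$ with $d'\geq d$. So $\phi(\Phi')\in\cR$ by the induction hypothesis. As $\phi(x_0)\in\cR_a$, it follows that $\xi'\in\cR_a$.

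By \eqref{xi}, the difference $\xi-\xi'$ lies in $A^{n+1}$, and its part of degree $n+1$ in $a$ is $\phi([x_0,\Phi_n])$. Proposition \ref{fixed} and Lemma \ref{degrees}(ii) give $\xi=\cF(\xi)\equiv\cF(\xi')\pmod{B^n}$. Therefore
\begin{equation}\label{recursion}
\phi([x_0,\Phi_n])\equiv\cF(\xi')-\xi'\pmod{A^{n+2}+B^n}.
\end{equation}
The right side lies in $\cR_a$ by Lemma \ref{degrees}(i). Since $r<n$, the coefficients of $\phi([x_0,\Phi_n])$ in the bidegrees $(n+1,d)$ with $d\leq r$ thus lie in $\cE_{n,r}$.

The injective map of Lemma \ref{injective} has a left inverse over $\Q$. So the coefficient $\pm\LL^{-n}\zeta^{\mm}(v)$ of $v$ in $\Phi_n$ is a rational combination of these coefficients, and it lies in $\cE_{n,r}$ too.
\end{proof}

\begin{remark}\label{termwise}
A term with $d(w)=s$ satisfies $N=c(w)+s\leq n+s$. This covers the constant term and all terms of length $r$. If $r\leq2$, the only terms with $d(w)>s$ are the $J(\ee_{k,k-3})$. These are rational \cite[\S15.4]{mmv} and can be absorbed into the constant term. So in depth at most $2$ the bound $N\leq n+s$ holds term by term.
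\end{remark}

\section{The modular weight of individual terms}\label{countersection}

Call an Eisenstein word \emph{small} if $N\leq15+s$, that is, if $\sum(k_i-1)\leq15$.

\begin{theorem}\label{counter}
There is a motivic MZV of weight $15$ that is not in the $\Q[\LL^{\pm1}]$-span of the $I(w)$ with $w$ small.
\end{theorem}

A dimension count will show that otherwise the small integrals would detect exactly the same Galois derivations of weight $-30$ as the MZVs. We then exhibit a derivation, built from the cusp form $\Delta$ of weight $12$, which contradicts this. Scalars are extended to $\C$ throughout the section.

\subsection{The Galois action}

We follow \cite[Part II]{mmv}. The letters $\ee_{k,j}$ and $\xx_j$, for $\xx\in P_k$, have weights $-2j-2$ and $k-3-2j$. In particular, a word of odd weight contains a cuspidal letter. Both letters have $\mathfrak{sl}_2$-weight $2j-k+2$. Define the \emph{degree} to be minus the sum of the weight and the $\mathfrak{sl}_2$-weight. Then $\ee_{k,j}$ has degree $k$ and each cuspidal letter has degree $1$. The \emph{shape} of a word is obtained by forgetting its indices $j$.

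Let $\kk$ be the Lie algebra of the unipotent radical of the de Rham Galois group of $\cH$, and let $\kk_{-l}$ be its part of weight $-l$. It acts by derivations on $\cP$, killing $\LL$. It also acts on $\uu\rtimes\mathfrak{sl}_2$, with values in $\uu$. By Whitehead's lemma, $\sigma\in\kk_{-l}$ acts there as
\[
\ad(g_\sigma)+\delta_\sigma ,
\]
where $g_\sigma\in\uu$ has weight $-l$ and $\delta_\sigma$ kills $\mathfrak{sl}_2$. The element $g_\sigma$ is unique up to an $SL_2$-invariant. The derivation $\delta_\sigma$ is $SL_2$-equivariant of weight $-l$, so it raises degrees by $l$. We may take
\begin{equation}\label{bracket}
g_{[\sigma,\sigma']}=[g_\sigma,g_{\sigma'}]+\delta_\sigma(g_{\sigma'})-\delta_{\sigma'}(g_\sigma).
\end{equation}
Acting on the coefficients of $S^{\mm}\in\cG^{\dR}(\cP)$ amounts to acting on $\cG^{\dR}$. So, up to an overall sign fixed by conventions,
\begin{equation}\label{action}
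\sigma(\cC_S)=g_\sigma\,\cC_S-\cC_S\,\bar S(g_\sigma)+\delta_\sigma(\cC_S).
\end{equation}

Let $\mathfrak f$ be the free Lie algebra on the letters $\ee_{k,k-2}$, whose weights are $-6,-10,-14,\dots$. Setting all other letters to zero in $g_\sigma$ defines a linear map
\[
\lambda\colon\kk_{-30}\longrightarrow\mathfrak f_{-30}.
\]
It is well defined because the words of $\mathfrak f$ have positive $\mathfrak{sl}_2$-weight, and so do not occur in invariants.

\begin{lemma}\label{small}
If $\sigma\in\kk_{-30}$ and $\lambda(\sigma)=0$, then $\sigma I(w)=0$ for every small $w$.
\end{lemma}

\begin{proof}
A small word of weight $-30$ has $15=\sum(j_i+1)\leq\sum(k_i-1)\leq15$, so $j_i=k_i-2$ for all $i$. Hence $g_\sigma$ contains no small word, and neither does $\bar S(g_\sigma)$. Subwords of small words are small, so the first two terms on the right of \eqref{action} contain no small word. The words of the third term have degree greater than $30$, whereas a small word has $s\leq5$ and degree $N\leq20$.
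\end{proof}

\subsection{Modular elements}

The space $P_{12}$ is two-dimensional and is attached to $\Delta$, while $P_k=0$ for $k<12$ and for $k=14$. We quote two cases of Brown's computation of the leading terms of his modular elements \cite[\S9 and \S20]{mmv}, in our notation. This is the computation which shows that Pollack's relations are motivic; see also \cite[Part 3]{umem}.

\begin{theorem}[Brown]\label{modular}
Let $k\in\{10,14\}$ and $0\neq\xx\in P_{12}$. There is $\sigma\in\kk_{-k-3}$ such that the part of shape $\ee_4\ee_k$ of $\delta_\sigma$ restricted to $\xx\otimes V_{10}$ is a nonzero, hence injective, $SL_2$-map $V_{10}\to V_2\otimes V_{k-2}$.
\end{theorem}

Here $\sigma$ is a combination of the modular elements $\sigma'_\Delta(d)$ and $\sigma''_\Delta(d)$ with $d=7+k/2$. The coefficient in question is computed by a Rankin--Selberg integral, which is a nonzero multiple of $L(\Delta,d)L(\Delta,d-3)$. Both factors are given by convergent Euler products, so they do not vanish.

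The next lemma is an instance of Brown's transference principle. We include a proof.

\begin{lemma}\label{transfer}
There are $\sigma'\in\kk_{-17}$ and $0\neq\xx\in P_{12}$ such that the part of $g_{\sigma'}$ of shape $\ee_4P_{12}$ is $\ee_{4,2}\,\xx_{10}$.
\end{lemma}

\begin{proof}
Write the logarithm of $T$ in $\cG^{\dR}(\C)$ as $\nn_0+\nn_+$, with $\nn_0\in\mathfrak{sl}_2$ and $\nn_+\in\uu$. The local monodromy at the cusp is a morphism $\Q(1)\to\Lie\cG$ in $\cH$. So $\nn_+$ has weight $-2$, and every $\sigma'\in\kk_{-17}$ satisfies
\begin{equation}\label{inertia}
[g_{\sigma'},\nn_0]+[g_{\sigma'},\nn_+]+\delta_{\sigma'}(\nn_+)=0 .
\end{equation}

Let $\xx',\xx''$ be a basis of $P_{12}$. We claim that the $SL_2$-invariant part of $\nn_+$ of shape $\xx'\xx''$ is nonzero. The parts of $\per\cC_\gamma$ of shapes $\xx'$ and $\xx''$ are cocycles $z',z''\in Z^1(\Gamma,V_{10})$, whose classes form a basis of the cuspidal cohomology. They vanish on $T$, because $\nn_+$ contains no word of odd weight. The invariant part of shape $\xx'\xx''$ is a cochain $z\colon\Gamma\to\C$ with coboundary $\pm z'\cup z''$. By Poincar\'e duality, this cup product is nonzero in $H^2(\Gamma,\langle T\rangle;\C)$. Thus $z$ does not vanish on $\langle T\rangle$, where it is a homomorphism, and so $z(T)\neq0$. Since $\per\cC_T=e^{\nn_0+\nn_+}e^{-\nn_0}$, the value $z(T)$ is the part of $\nn_+$ in the claim. There is no invariant Lie element of shape $\xx'\xx'$, as the invariant form on $V_{10}$ is symmetric.

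Choose $\sigma'$ by applying Theorem \ref{modular} to $k=14$ and $\xx''$. Take the invariant part of \eqref{inertia} of shape $\xx'\ee_4\ee_{14}$. The first term contributes nothing, since it lies in the image of $\mathfrak{sl}_2$. The shape has degree $19$, so the contribution of the third term comes from the invariant part of $\nn_+$ of degree $2$, and hence from the shape $\xx'\xx''$. It is nonzero by the claim and the choice of $\sigma'$. Therefore $[g_{\sigma'},\nn_+]$ contains a word of shape $\xx'\ee_4\ee_{14}$.

Words of shape $\xx'$, $\xx'\ee_4$ or $\ee_4\ee_{14}$ cannot have weight $-2$, so they do not occur in $\nn_+$. It follows that $g_{\sigma'}$ contains a word of shape $\xx'\ee_4$. Being a Lie element, it also contains one of shape $\ee_4\xx'$. Finally, a word $\ee_{4,j}\xx_{j'}$ with $\xx\in P_{12}$ has weight $-17$ only if $(j,j')=(2,10)$.
\end{proof}

\begin{proposition}\label{commutator}
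There are $\sigma\in\kk_{-13}$ and $\sigma'\in\kk_{-17}$ with $\lambda([\sigma,\sigma'])\neq0$.
\end{proposition}

\begin{proof}
Take $\sigma'$ and $\xx$ from Lemma \ref{transfer}, and choose $\sigma$ by applying Theorem \ref{modular} to $k=10$ and $\xx$. By $\mathfrak{sl}_2$-weights, $\delta_\sigma(\xx_{10})$ contains the word $\ee_{4,2}\ee_{10,8}$. We compute the coefficient of $w=\ee_{4,2}\ee_{4,2}\ee_{10,8}$ in \eqref{bracket}.

Every word of $g_\sigma$ and $g_{\sigma'}$ contains a cuspidal letter. So $w$ does not occur in $[g_\sigma,g_{\sigma'}]$, and in the other two terms it can only arise when the derivation is applied to a cuspidal letter. By equivariance, a cuspidal letter whose image contains a subword of $w$ has modular weight at most $14$, so it comes from $P_{12}$.

The derivation $\delta_{\sigma'}$ replaces such a letter by words of degree $18$, which is the degree of all of $w$. A contribution to $\delta_{\sigma'}(g_\sigma)$ would thus come from a single letter from $P_{12}$ in $g_\sigma$. There is none, since these letters have weight at least $-11$.

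The derivation $\delta_\sigma$ replaces such a letter by words of degree $14$, and the only subword of $w$ of that degree is formed by its last two letters. So the coefficient of $w$ in $\delta_\sigma(g_{\sigma'})$ is its coefficient in $\ee_{4,2}\,\delta_\sigma(\xx_{10})$, which is nonzero.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{counter}]
Restriction to mixed Tate motives over $\mathbb Z$ maps $\kk$ onto their unipotent Galois Lie algebra $\mathfrak t$, which is free on one generator in each of the weights $-6,-10,-14,\dots$ \cite{dg}. We obtain a surjection $p\colon\kk_{-30}\to\mathfrak t_{-30}$, and $\dim\mathfrak t_{-30}=\dim\mathfrak f_{-30}$. By Brown's theorem \cite{brownmtm}, an element of $\mathfrak t_{-30}$ that kills all motivic MZVs of weight $15$ is zero.

Suppose that the theorem is false. Then Lemma \ref{small} gives $\ker\lambda\subseteq\ker p$. The codimension of $\ker\lambda$ is at most $\dim\mathfrak f_{-30}$, which is the codimension of $\ker p$. Hence $\ker\lambda=\ker p$.

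The elements $\sigma,\sigma'$ of Proposition \ref{commutator} have odd weight, so their images in $\mathfrak t$ vanish. Thus $[\sigma,\sigma']$ lies in $\ker p$ but not in $\ker\lambda$, a contradiction.
\end{proof}

\end{document}
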